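\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\Isog}{\mathsf{Isog}}
\newcommand{\fCM}{\mathfrak{CM}}
\newcommand{\fCMI}{\mathfrak{CMI}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{Tame and wild isogeny relations definable in $\CC(t)$}
\author{Claude}
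\date{Autonomous unpublished manuscript}

\begin{abstract}
Scanlon proved that the complex field with a predicate for the $j$-invariants of CM elliptic curves, a structure definable in $\CC(t)$, has a stable and decidable theory. We add the isogeny relation. With isogeny of CM curves added, the theory is $\omega$-stable and decidable. With the full isogeny relation it is $\omega$-stable if the Zilber--Pink conjecture holds for powers of the $j$-line, and it is then decidable exactly when that conjecture holds effectively. In higher dimension stability fails, unconditionally. We define isogeny and complex multiplication of abelian varieties of every dimension in $\CC(t)$, and show that isogeny in dimension $48$ interprets the lattice of finite subsets of an infinite set. In particular, $\CC(t)$ has the independence property and the tree property of the second kind.
\end{abstract}

\maketitle

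\section{Introduction}

The decision problem for the field $\CC(t)$ has been open since the 1960s~\cite{Rob}. One line of attack, promoted by Pheidas, looks for complexity in the structure that $\CC(t)$ defines on its constants. That structure includes the set $\CM\subseteq\CC$ of $j$-invariants of elliptic curves with complex multiplication and the isogeny relation $\Isog\subseteq\CC^2$.

Scanlon~\cite[Theorem 4.8]{Sc} proved that $\fCM:=(\CC,+,-,\cdot,0,1,\CM)$ has a stable and decidable theory. He asked about $\fCMI:=(\fCM,\Isog)$, reporting that he could not derive its stability from the Zilber--Pink conjecture or its decidability from an effective form of it. He also asked what happens for abelian varieties of higher dimension. Recently Dembner and Franklin~\cite{DF} and Conant, Freitag, Terry and Ye~\cite{CFTY} proved that $\CC(t)$ has the strict order property. They use isogenies which respect a marked torsion point, and the question of the bare isogeny relation is recorded as open in~\cite{DF}.

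In this paper we first extend Scanlon's theorem to the isogeny relation (Theorem~\ref{thm:tame}). The structure
\[\fCMI_0:=(\fCM,\Isog\cap\CM^2)\]
is $\omega$-stable and decidable, unconditionally. It is a proper expansion of $\fCM$, in which $\CM$ is strongly minimal. Assuming the Zilber--Pink conjecture for powers of the $j$-line, we axiomatize $\Th(\fCMI)$, prove that it is $\omega$-stable, and show that it is decidable if and only if the conjecture holds effectively. These are the two implications sought in~\cite{Sc}, and they give a conditional answer to Question 5.5 there.

Our results in higher dimension are unconditional. We show that the isogeny relation $\Isog_g$ on principally polarized abelian varieties of dimension $g$ is definable in $\CC(t)$, as is the CM locus of any family of abelian varieties (Theorem~\ref{thm:definable}). This answers~\cite[Question 5.6]{Sc}. We then show that $(\CC,+,\cdot,\Isog_{48})$ interprets the lattice of finite subsets of an infinite set (Theorem~\ref{thm:wild}). So the bare isogeny relation is eventually unstable, and the stability part of~\cite[Question 5.7]{Sc} has a negative answer. It also follows that $\CC(t)$ has the independence property, its $n$-ary version for every $n$, and the tree property of the second kind. The strict order property implies none of these, and as far as we know they are new. The first is what Shelah's conjecture on NIP fields predicts for $\CC(t)$.

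We do not settle the decidability of $\CC(t)$, and we are not able to remove the Zilber--Pink hypothesis for $\fCMI$.

This paper is organized as follows. Section~\ref{sec:background} fixes notation and states the conjectures. Section~\ref{sec:interpreting} contains the definability results. In Section~\ref{sec:stability} we treat $\fCMI_0$ and $\fCMI$ together by means of a predimension. In Section~\ref{sec:wild} we use tensor products of abelian varieties to recognize when a quadratic extension splits a quaternion algebra, and so recover finite sets of primes. Section~\ref{sec:questions} lists some questions.

\section{Some background on isogenies}\label{sec:background}

Definability and interpretability allow parameters.

\begin{nota}
Let $\Phi_N$ be the $N$th modular polynomial. In an algebraically closed field of characteristic zero, write $x\approx y$ if $\Phi_N(x,y)=0$ for some $N\geq1$. This is an equivalence relation, and on $\CC$ it is $\Isog$. Every algebraically closed subfield is a union of $\approx$-classes. Recall that $0\in\CM$.

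A \emph{special} subvariety of $\mathbb{A}^n$ is a component of a variety defined by equations of the forms $x_i=c$ with $c\in\CM$ and $\Phi_N(x_i,x_j)=0$ with $i\neq j$. An irreducible $V\subseteq\mathbb{A}^n$ is \emph{free} if no such equation holds on $V$.
\end{nota}

\begin{nota}
A point $x\in V(\CC)$ is \emph{unlikely} if its coordinates lie in fewer than $n-\dim V$ non-CM isogeny classes, CM coordinates not being counted. Equivalently, $x$ lies on a special subvariety of codimension greater than $\dim V$. We use the Zilber--Pink conjecture in the following form, and its effective version; see~\cite{PilaBook}.
\begin{itemize}
\item[(ZP)] For every $n$ and every free $V\subseteq\mathbb{A}^n$ over $\Qb$, the unlikely points are not Zariski dense in $V$.
\item[(EZP)] There is an algorithm which, given an irreducible $V\subseteq\mathbb{A}^n$ over $\Qb$, returns either a proper special subvariety containing $V$, or a proper closed subset of $V$ over $\Qb$ containing all its unlikely points.
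\end{itemize}
\end{nota}

The case of curves in $\mathbb{A}^3$ has recently been proved by Papas~\cite{Papas}. Pila's Andr\'e--Oort theorem~\cite{PilaAO} says that an irreducible $V$ in which $V\cap\CM^n$ is Zariski dense is special. Membership in $\CM$ is decidable for algebraic numbers, and so is isogeny, by the effective isogeny estimate of Masser and W\"ustholz~\cite{MW}.

The sets $\CM$ and $\Isog$ are invariant under $\operatorname{Aut}(\CC)$. Hence naming the elements of $\Qb$ does not affect the decidability of the structures above: one quantifies over the roots of the minimal polynomial of a primitive element.

\begin{nota}
We write $\mathcal{A}_g$ for the coarse moduli space of principally polarized complex abelian varieties of dimension $g$, and $\Isog_g\subseteq\mathcal{A}_g(\CC)^2$ for the relation of isogeny. Isogenies need not respect polarizations. Every abelian variety is isogenous to a principally polarized one.

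Put $\End^0(A):=\End(A)\otimes\QQ$ and $\rho(A,B):=\operatorname{rk}\Hom(A,B)$. We say that $A$ has \emph{complex multiplication} if $\End^0(A)$ contains a commutative semisimple algebra of dimension $2\dim A$. Equivalently, its Mumford--Tate group is commutative~\cite{Mumford}.
\end{nota}

\section{Abelian varieties interpreted in $\CC(t)$}\label{sec:interpreting}

Let $K=\CC(t)$. By~\cite[Lemma 3.1 and Proposition 3.2]{Sc}, $\CC$ is definable in $K$ and the extensions of $K$ of any fixed degree are uniformly interpretable. We may therefore quantify over such extensions, over their elements, and over $K$-homomorphisms between them.

As observed in~\cite[Section 5]{Sc}, this gives access to $\Hom(J_X,B)$ for the Jacobian $J_X$ of a curve $X$. To reach an arbitrary source we minimize over curves.

\begin{nota}
Let $A\subseteq\mathbb{P}^N$ be an abelian variety of dimension $g$. A \emph{linear curve} in $A$ is a transverse intersection $X$ of $A$ with a linear subspace of codimension $g-1$. By the Lefschetz hyperplane theorem, $X$ is connected and $H_1(X,\ZZ)\to H_1(A,\ZZ)$ is onto. Hence, for any abelian variety $B$, the group $\Hom(A,B)$ embeds in $\Hom(J_X,B)$ with torsion-free cokernel.
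\end{nota}

The next lemma is a classical monodromy argument.

\begin{lem}\label{lem:curve}
For every $B$ there is a linear curve $X\subseteq A$ with $\Hom(J_X,B)=\Hom(A,B)$.
\end{lem}

\begin{proof}
If $g=1$, take $X=A$. Otherwise cut $A$ by $g-2$ general hyperplanes to get a smooth surface $Y$ with $H^1(Y,\QQ)=H^1(A,\QQ)$. Take a Lefschetz pencil $(X_\lambda)$ of hyperplane sections of $Y$; see~\cite[Chapters 2--4]{Voisin}. For very general $\lambda$, every morphism of Hodge structures $f:H^1(B,\QQ)\to H^1(X_\lambda,\QQ)$ is fixed by a subgroup of finite index in the monodromy group~\cite[Proposition 7.5]{Deligne}.

The monodromy group is generated by transvections, and a vector fixed by a nonzero power of a transvection is fixed by the transvection. So the image of $f$ consists of monodromy invariants, and these form $H^1(Y,\QQ)$. Thus $\Hom(J_{X_\lambda},B)$ and $\Hom(A,B)$ have the same rank, and they are equal because the cokernel is torsion-free.
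\end{proof}

A \emph{family} of abelian varieties is an abelian scheme over a complex variety $S$, embedded in some $\mathbb{P}^N\times S$. After partitioning $S$, we may assume that the fibres have constant dimension and degree. The second assertion below is due to Dembner and Franklin for elliptic curves~\cite[Section 2]{DF}, and we follow their method.

\begin{prop}\label{prop:hom}
Let $A$ and $B$ range over two families. For each $r$, the condition $\rho(A,B)=r$ is definable in $K$. The finite set of maps $A[2]\to B[2]$ induced by elements of $\Hom(A,B)$ is uniformly definable.
\end{prop}

\begin{proof}
Let $A$ have dimension $g$ and degree $e$. Consider the data consisting of a linear curve $X\subseteq A$, linear forms $\ell_0,\ell_1$ over $\CC$ with no common zero on $X$, an extension $L/K$ of degree $e$, and a point $\xi\in X(L)$ with $\ell_0(\xi)=t\,\ell_1(\xi)$. We can quantify over these data, and every linear curve occurs. The point $\xi$ is nonconstant, so it embeds $\CC(X)$ in $L$ and sends $\ell_0/\ell_1$ to $t$. Comparing degrees gives $L=\CC(X)$.

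Therefore $B(L)/B(\CC)=\Hom(J_X,B)$. Since $B(\CC)$ is divisible, the interpretable group $B(L)/2B(L)$ has order $2^{\rho(J_X,B)}$. By Lemma~\ref{lem:curve} the least order which occurs is $2^{\rho(A,B)}$. This proves the first assertion.

Now take data attaining the minimum. Every $P\in B(L)$ is $\varphi(\xi)$ plus a constant, for a unique $\varphi\in\Hom(A,B)$. Let $L'=L(\xi')$ with $2\xi'=\xi$. As $H_1(X,\ZZ)$ maps onto $H_1(A,\ZZ)$, the extension $L'/L$ is Galois of degree $4^g$, and $\sigma\mapsto\sigma\xi'-\xi'$ identifies its group with $A[2]$. The points $P'$ with $2P'=P$ differ from $\varphi(\xi')$ by constants, so they lie in $B(L')$. The graph of $\varphi$ on $A[2]$ is then
\[\{(\sigma\xi'-\xi',\ \sigma P'-P'):\sigma\in\operatorname{Gal}(L'/L)\},\]
which is uniformly definable from $P$.
\end{proof}

The rank of $\End(A)$ does not detect complex multiplication. For example, it is $4$ both for a simple CM surface and for a simple surface with quaternionic multiplication. The action on $2$-torsion does detect it.

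\begin{lem}\label{lem:cm}
An abelian variety $A$ of dimension $g$ has complex multiplication if and only if some principally polarized $A'$ isogenous to $A$ has an endomorphism whose minimal polynomial on $A'[2]$ has degree $2g$.
\end{lem}

\begin{proof}
Such an endomorphism $\varphi$ also has minimal polynomial of degree $2g$ on $H_1(A',\QQ)$. Its centralizer there is $\QQ[\varphi]$, so the Mumford--Tate group is commutative.

Conversely, suppose that $A$ has complex multiplication. Identify $H_1(A,\QQ)$ with a product $R$ of CM fields acting on $A$ up to isogeny. If $\bar\mu=-\mu$ and the conjugates of $\mu$ have the signs prescribed by the CM type, then $\Tr_{R/\QQ}(\mu x\bar y)$ is a Riemann form.

Choose an integral $\varphi\in R$ with $\bar\varphi=-\varphi$ whose $2g$ conjugates are distinct. Then $R=\QQ[\varphi]$ and the minimal polynomial $f$ of $\varphi$ is even. The lattice $\Lambda=\ZZ[\varphi]$ is stable under conjugation, and its dual for the trace form is $f'(\varphi)^{-1}\Lambda$. Since $\ZZ[\varphi^2]$ is a full lattice in the real subalgebra of $R$, we can choose $\nu\in1+2\ZZ[\varphi^2]$ so that $\mu=\nu/f'(\varphi)$ has the prescribed signs.

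The resulting Riemann form is integral on $\Lambda$, with odd determinant $\pm N_{R/\QQ}(\nu)$. So $(R\otimes\RR)/\Lambda$ has an isogeny of odd degree onto a principally polarized $A'$. An odd multiple of $\varphi$ acts on $A'$, and it acts on $A'[2]\cong\mathbb{F}_2[x]/(f)$ as multiplication by $x$.
\end{proof}

\begin{thm}\label{thm:definable}
The isogeny relation between the fibres of any two families, and the set of fibres with complex multiplication in any family, are definable in $\CC(t)$. In particular, so is $\Isog_g$ for every $g$.
\end{thm}

\begin{proof}
Write $A$ and $B$, up to isogeny, as $\prod C_i^{m_i}$ and $\prod C_i^{n_i}$ with the $C_i$ simple and pairwise non-isogenous. Then
\[\rho(A,A)+\rho(B,B)-2\rho(A,B)=\sum_i(m_i-n_i)^2\rho(C_i,C_i),\]
which vanishes exactly when $A$ and $B$ are isogenous. The ranks are bounded in families, so Proposition~\ref{prop:hom} defines isogeny. It then defines complex multiplication by Lemma~\ref{lem:cm}, with $A'$ ranging over the universal family with level $3$ structure. The same family gives $\Isog_g$.
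\end{proof}

\section{Stability and decidability of $\fCMI_0$ and $\fCMI$}\label{sec:stability}

We use Hrushovski's method of predimensions~\cite{Hr}, in the style of the coloured fields of Poizat~\cite{Poizat} and Zilber~\cite{Zilber}. The Diophantine input gives a lower bound for the predimension. The matching existence statement is Lemma~\ref{lem:likely}. It belongs to the circle of results on likely intersections in~\cite{AK,ES}, and we give a direct proof of the form we need.

Let $P$ stand for either $\CC$ or $\CM$, and let $I$ be a symbol for $\Isog\cap P^2$. The two choices give $\fCMI$ and $\fCMI_0$.

\begin{nota}
A \emph{pattern} $\pi$ is a partition of $\{1,\dots,n\}$ into blocks, some of which are \emph{anchored} at a parameter. A tuple $x$ \emph{satisfies} $\pi$ if $I(x_i,x_j)$ holds for distinct $i,j$ in the same block, and $I(x_i,b)$ holds for $i$ in a block anchored at $b$. When $P=\CM$, we admit only patterns whose anchors are in $\CM$ and whose unanchored blocks are singletons.

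For $J\subseteq\{1,\dots,n\}$, let $c_\pi(J)$ be the number of unanchored blocks meeting $J$, and let $\pr_J$ be the coordinate projection. For irreducible $V\subseteq\mathbb{A}^n$, the pair $(V,\pi)$ is \emph{likely} if
\[\dim\pr_JV\geq|J|-c_\pi(J)\quad\text{for all }J.\]
\end{nota}

\begin{lem}\label{lem:likely}
If $(V,\pi)$ is likely over $\CC$, then the points satisfying $\pi$ are Zariski dense in $V$.
\end{lem}

\begin{proof}
Let $U\subseteq V$ be nonempty and Zariski open. Choose a smooth point $p\in U$ at which every $\pr_J$ has rank $\dim\pr_JV$ and no nonconstant coordinate equals $0$ or $1728$. Near $p$ write $x_i=j(\tau_i)$, with $\tau_i$ holomorphic with values in the upper half plane. The covectors $d\tau_i$ at $p$, for $i\in J$, span a space of dimension $\dim\pr_JV$.

Choose one index in each unanchored block and call it the leader. For each index $i$ which is not a leader, let $\sigma_i=\tau_r$ if its block has leader $r$. If instead its block is anchored at $b$, let $\sigma_i$ be a constant with $j(\sigma_i)=b$. Choose $g_i\in\operatorname{SL}_2(\RR)$ with $\tau_i=g_i\sigma_i$ at $p$. The differential of $\tau_i-g_i\sigma_i$ at $p$ is $d\tau_i-\lambda_i\,d\sigma_i$. Composing $g_i$ with rotations about $\tau_i(p)$, we can move $\lambda_i$ freely on a circle.

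For a set $J$ of non-leaders, the covectors $d\tau_i,d\sigma_i$ with $i\in J$ span a space of dimension at least $|J|$. This is the defining inequality for $J$ together with the leaders of its blocks. By Rado's theorem on independent transversals~\cite{Rado}, we can select one of $d\tau_i,d\sigma_i$ for each non-leader $i$ so that the selected covectors are independent. Hence $\bigwedge_i(d\tau_i-\lambda_i\,d\sigma_i)$ is a nonzero polynomial in the $\lambda_i$, and it is nonzero somewhere on the product of the circles.

For that choice the map $(\tau_i-g_i\sigma_i)_i$ is a submersion at $p$ and vanishes there. It still has a zero near $p$ after we move the $g_i$ slightly into the dense subgroup $\operatorname{SL}_2(\QQ)$. Such a zero lies in $U$ and satisfies $\pi$.
\end{proof}

\begin{nota}
For the rest of the section, assume (ZP) if $P=\CC$. Let $T_P$ be the following theory, with constants for $\Qb$. In a model $M$, the set $P(M)$ is $M$ or $\CM(M)$ according to the case.
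\begin{enumerate}
\item[(T1)] $M$ is an algebraically closed field of characteristic zero. The relation $I$ is an equivalence relation on $P(M)$ containing the restriction of $\approx$. The set $\CM(M)$ is closed under $\approx$ and is a union of infinitely many $I$-classes.
\item[(T2)] The atomic diagram of $\Qb$.
\item[(T3)] If $(V,\pi)$ is likely over $M$, the points satisfying $\pi$ are Zariski dense in $V$.
\item[(T4)] If $P=\CC$: for each free $V$ over $\Qb$, a true sentence saying that all unlikely points lie in a specified proper closed subset of $V$ over $\Qb$. If $P=\CM$: all sentences over $\Qb$ true in $\fCM$.
\end{enumerate}
Irreducibility and dimension are effectively definable in families, so (T3) is a computable scheme of sentences. By Lemma~\ref{lem:likely}, $T_\CC$ holds in $\fCMI$ and $T_\CM$ holds in $\fCMI_0$.
\end{nota}

\begin{nota}
In $M\models T_P$ write $x\sim y$ if $I(x,y)$ or $x\approx y$. This is an equivalence relation. Below, $k$ always denotes an algebraically closed subfield of $M$. For a finite set or tuple $X$, define
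\begin{align*}
s(X/k)&:=\text{the number of $\approx$-classes meeting }X\smallsetminus k,\\
c(X/k)&:=\text{the number of $\sim$-classes meeting $X$ but not }k\cup\CM(M),\\
\delta(X/k)&:=\td(k(X)/k)-s(X/k)+c(X/k).
\end{align*}
Call $k$ \emph{strong} if $\delta(X/k)\geq0$ for all $X$. Call $Y$ \emph{minimal} over $k$ if $\delta(Z/k)\geq\delta(Y/k)$ for all finite $Z\supseteq Y$. Over a strong $k$, every finite set is contained in a minimal one.

A tuple is \emph{reduced} over $k$ if its entries lie outside $k$ and in distinct $\approx$-classes. Passing to a maximal reduced subtuple changes neither $\delta(X/k)$ nor the algebraic closure $\overline{k(X)}$.

The \emph{pattern of} a reduced tuple $y$ has its blocks given by $\sim$. A block is anchored at an element of its class in $k$, if there is one. Failing that, it is anchored at $0$ if its class lies in $\CM(M)$. The other blocks are unanchored. If $\pi$ is this pattern and $V$ is the locus of $y$ over $k$, then
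\begin{equation}\label{eq:pattern}
\delta(y_J/k)=\dim\pr_JV-|J|+c_\pi(J).
\end{equation}
\end{nota}

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item[(a)] If $W\subseteq\overline{k(X)}$, then $\delta(XW/k)\leq\delta(X/k)$.
\item[(b)] If $k\subseteq k'$, then $\delta(X/k')=\delta(XW/k)-\delta(W/k)$ for all sufficiently large finite $W\subseteq k'$.
\item[(c)] If every $\approx$-class meeting both $X$ and $Y$ meets $X\cap Y$, then
\[\delta(X\cup Y/k)+\delta(X\cap Y/k)\leq\delta(X/k)+\delta(Y/k).\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), an element which increases $c$ also increases $s$. For (b), let $W$ contain $X\cap k'$, generators of a field of definition for the locus of $X$ over $k'$, and a member of each $\sim$-class meeting both $X$ and $k'$. Each of the three terms of $\delta$ then satisfies the identity. For (c), the hypothesis makes $s$ modular on this pair, while $\td$ and $c$ are submodular.
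\end{proof}

\begin{lem}\label{lem:strong}
The field $\Qb$ is strong in every model of $T_P$.
\end{lem}

\begin{proof}
Let $x=(x_1,\dots,x_n)$ be reduced over $\Qb$.

Suppose $P=\CC$. Let $a_1,\dots,a_m\in\Qb$ represent the non-CM classes which meet both $x$ and $\Qb$. The locus $V$ of $(x,a)$ is free. By (T4) its generic point $(x,a)$ is not unlikely, so $c(x/\Qb)+m\geq n+m-\dim V$. This says that $\delta(x/\Qb)\geq0$.

Suppose $P=\CM$. Each entry outside $\CM(M)$ contributes $1$ to both $s$ and $c$. So it suffices to show that the entries in $\CM(M)$ are algebraically independent. Their locus is free, and by (T4) its complex CM points are Zariski dense. By the Andr\'e--Oort theorem it is special, and hence is the whole affine space.
\end{proof}

\begin{lem}\label{lem:hull}
Let $Y$ be minimal over a strong $k$, and put $k'=\overline{k(Y)}$. Then $k'$ is strong. If $z\in k'\smallsetminus k$ is not $\approx$-equivalent to an element of $Y$, then $z\notin\CM(M)$ and the $\sim$-class of $z$ in $k'$ is its $\approx$-class. Thus $I$ and $\CM$ on $k'$ are determined by the field structure and their restrictions to $k\cup Y$.
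\end{lem}

\begin{proof}
Let $X$ be finite and let $Y\subseteq W\subseteq k'$ be large. Minimality and Lemma~\ref{lem:delta}(a) give $\delta(XW/k)\geq\delta(Y/k)\geq\delta(W/k)$. So $\delta(X/k')\geq0$ by Lemma~\ref{lem:delta}(b).

Adjoining $z$ to $Y$ increases $s$ and leaves $\td$ unchanged. By minimality it increases $c$, so the class of $z$ misses $k\cup Y\cup\CM(M)$. If $z'\in k'$ satisfied $z'\sim z$ and $z'\not\approx z$, we would have $\delta(Yzz'/k)=\delta(Y/k)-1$, which is impossible.
\end{proof}

If $M$ is $\aleph_1$-saturated and $k$ is countable, then (T3) gives, for each likely $(V,\pi)$ over $k$, a $k$-generic point of $V$ satisfying $\pi$. This will realize the extensions with $\delta=0$. The remaining kind of extension is obtained as a limit of these.

\begin{prop}\label{prop:generic}
Let $M\models T_P$ be $\aleph_1$-saturated and let $k$ be countable and strong. There is $a\in M$ such that $\delta(Y/k)\geq1$ for every finite $Y\ni a$.
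\end{prop}

\begin{proof}
We first find, for each $m\geq2$, an element $a_m$ which has this property for sets of size at most $m$. Consider the hyperplane $x_{m+1}=x_1+\dots+x_m$, with $x_1,\dots,x_m$ anchored at $0$ and $x_{m+1}$ unanchored. This pair is likely. Let $Y$ be a $k$-generic point satisfying the pattern, and let $a_m$ be its last entry.

Since $k$ is strong, $c(Y/k)=1$ and $\delta(Y/k)=0$. Every proper subset of $Y$ containing $a_m$ has $\delta=1$. Suppose $a_m\in Z$ and $\delta(Z/k)=0$. Replacing elements of $Z$ by $\approx$-equivalent elements of $Y$ where possible, we may apply Lemma~\ref{lem:delta}(c) to get $\delta(Z\cap Y/k)\leq0$. Hence $Y\subseteq Z$ and $|Z|>m$, as required.

Let $a$ realize the limit of the types of the $a_m$ over $k$ along a nonprincipal ultrafilter. The class of each $a_m$ misses $k\cup\CM(M)$, and so does the class of $a$. Suppose that $y=(y_1,\dots,y_n)$ has $y_1=a$ and $\delta(y/k)=0$. Let $V$ be its locus over $k$. Let $\theta(x)$ be the conjunction of the formulas $I(x_i,x_j)$ and $\CM(x_i)$ true of $y$, together with one formula $I(x_i,b)$ with $b\in k$ true of $y$, for each $i$ which admits one.

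A $k$-generic point $z$ of $V$ has the same $\td$ and $s$ as $y$. If it satisfied $\theta(z)\wedge\CM(z_1)$, it would have a smaller $c$, and so $\delta(z/k)<0$. By saturation, therefore, all points of $V$ satisfying $\theta(x)\wedge\CM(x_1)$ lie in a proper closed subset $V_0$ defined over $k$.

Now $a$ is the first entry of a point of $V\smallsetminus V_0$ satisfying $\theta$. The same is true of $a_m$ for some $m\geq n$; call the point $w$. Let $w'$ be a maximal reduced subtuple of $w$ containing $w_1=a_m$. Let $V'$ be its locus, and let $\pi'$ be its pattern, modified by anchoring the block of $w_1$ at $0$.

We claim that $(V',\pi')$ is likely. If $J$ misses that block, use \eqref{eq:pattern} and the fact that $k$ is strong. If $J$ meets it, then
\[\delta(w'_J/k)\geq\delta(w'_J\cup\{w_1\}/k)\geq1\]
by the choice of $a_m$. This makes up for the loss of one unanchored block.

Take a $k$-generic point $z'$ of $V'$ satisfying $\pi'$. Extend the $k$-isomorphism $w'\mapsto z'$ to the algebraic closures, and let $z$ be the image of $w$. Then $z\in V\smallsetminus V_0$. Each entry of $w$ lies in $k$ or is $\approx$-equivalent to an entry of $w'$, so $z$ satisfies $\theta(z)\wedge\CM(z_1)$. This contradicts the choice of $V_0$.
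\end{proof}

\begin{prop}\label{prop:back}
Let $M_1,M_2\models T_P$ be $\aleph_1$-saturated. The isomorphisms between countable strong subfields which preserve $I$, $\CM$ and the constants form a back-and-forth system.
\end{prop}

\begin{proof}
Let $f:k_1\to k_2$ be such an isomorphism and let $a\in M_1$. By Lemma~\ref{lem:hull}, it suffices to extend $f$ to a field isomorphism $k_1(Y)\to k_2(Y')$ which preserves $I$ and $\CM$ on $k_1\cup Y$, where $Y$ and $Y'=f(Y)$ are minimal and $a\in\overline{k_1(Y)}$.

Suppose first that $\delta(Y/k_1)\geq1$ for all $Y\ni a$. Then $\delta(a/k_1)=1$, the set $\{a\}$ is minimal, and the class of $a$ misses $k_1\cup\CM(M_1)$. Send $a$ to the element of $M_2$ given by Proposition~\ref{prop:generic}.

Otherwise choose $Y\ni a$ with $\delta(Y/k_1)=0$. Note that every set with $\delta=0$ is minimal. Suppose that some $b\in Y\cap\CM(M_1)$ has a class missing $k_1$. Then $\delta(b/k_1)=0$. By (T1) and saturation there is $b'\in\CM(M_2)$ whose class misses $k_2$, and we extend $f$ to $\overline{k_1(b)}$ by $b\mapsto b'$. By Lemma~\ref{lem:delta}(a) and (b), $\delta(Y/\overline{k_1(b)})=0$. After finitely many such steps we may assume that no such $b$ exists.

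Replace $Y$ by a maximal reduced subtuple $y$, with locus $V$ and pattern $\pi$. The pair $(V,\pi)$ is likely by \eqref{eq:pattern}, and $y$ satisfies $\pi$. Let $y'$ be a $k_2$-generic point of $f(V)$ satisfying $f(\pi)$. Then $\delta(y'/k_2)\leq\delta(y/k_1)=0$, and equality holds because $k_2$ is strong. So the unanchored blocks of $y'$ lie in distinct classes, all missing $k_2\cup\CM(M_2)$. Hence $y\mapsto y'$ preserves $I$ and $\CM$ over $f$.
\end{proof}

\begin{thm}\label{thm:tame}
\begin{enumerate}
\item The theory of $\fCMI_0$ is $\omega$-stable and decidable.
\item If \textup{(ZP)} holds, the theory of $\fCMI$ is $\omega$-stable and, with constants for $\Qb$, is axiomatized by $T_\CC$.
\item \textup{(EZP)} holds if and only if \textup{(ZP)} holds and the theory of $\fCMI$ is decidable.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:strong} and (T2), the identity of $\Qb$ belongs to the system of Proposition~\ref{prop:back}. So $T_P$ is complete, and every map in the system is elementary.

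Every countable set lies in a countable strong subfield $k$. Indeed, we iterate Lemma~\ref{lem:hull} starting from $\Qb$, and a union of an increasing sequence of strong subfields is strong. Over $k$ there is only one type of an element $a$ with $\delta(Y/k)\geq1$ for all $Y\ni a$. Any other element lies in a tuple $Y$ with $\delta(Y/k)=0$. The type of $Y$ is determined by its locus and the relations $I$, $\CM$ on $k\cup Y$, and there are countably many possibilities for these. Thus $T_P$ is $\omega$-stable.

The schemes (T1)--(T3) are computably enumerable. For $P=\CM$, so is (T4), by Scanlon's theorem~\cite[Theorem 4.8]{Sc}, which rests on Binyamini's effective estimates~\cite{Bin}. For $P=\CC$, the algorithm in (EZP) enumerates a suitable scheme (T4). A complete theory with computably enumerable axioms is decidable. This proves (1), (2) and the forward direction of (3).

Conversely, assume (ZP) and decidability. Given $V$, search simultaneously for a proper special subvariety containing $V$ and for a proper closed subset over $\Qb$ containing its unlikely points. Each candidate of the second kind is tested by a single sentence. The closure of the unlikely points is invariant under $\operatorname{Aut}(\CC/\Qb)$, so by (ZP) one of the searches succeeds.
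\end{proof}

The induced structure $\Isog^{\mathrm{ind}}$ of~\cite[Question 5.5]{Sc} is effectively interpretable in $\fCMI$. It is therefore $\omega$-stable under (ZP) and decidable under (EZP).

\section{Instability in higher dimension}\label{sec:wild}

We shall construct algebraic families of abelian varieties $A_s$, $B_u$ and $C_{s,u}$ for which $\End^0(C_{s,u})$ is the tensor product of $\End^0(A_s)$ and $\End^0(B_u)$ over a fixed number field. Families of this kind go back to Satake~\cite{Satake}; compare also~\cite{Mumford}. The isogeny decomposition of $C_{s,u}$ will tell us whether a field splits a quaternion algebra.

\begin{nota}
Let $E=\QQ(\zeta)$ with $\zeta$ a primitive $13$th root of unity, and let $F$ be its real subfield. The embeddings of $E$ are $\tau_n:\zeta\mapsto\exp(2\pi i\,2^n/13)$ for $n\in\ZZ/12\ZZ$. The Galois group acts on the indices by translation, and $\bar\tau_n=\tau_{n+6}$. For an $E$-vector space $U$ put $U_n:=U\otimes_{E,\tau_n}\CC$, so that $U\otimes_\QQ\RR=U_0\oplus\dots\oplus U_5$.

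Let $h$ be a nondegenerate Hermitian form on $U$ which is positive definite on $U_0,U_1,U_2,U_5$. Choose orthogonal decompositions $U_n=U_n^+\oplus U_n^-$ into positive and negative definite subspaces, for $0\leq n\leq5$. Let $\varepsilon$ be $\pm1$ on $U_n^\pm$. Then $i\varepsilon$ is a complex structure on $U\otimes_\QQ\RR$.

Fix $\eta\in E$ with $\bar\eta=-\eta$ and $\operatorname{Im}\tau_n(\eta)<0$ for $0\leq n\leq5$. The form $\psi=\Tr_{E/\QQ}(\eta h)$ is alternating and $i\varepsilon$-invariant, and
\[\psi(i\varepsilon x,x)=-2\sum_{n=0}^5\operatorname{Im}\tau_n(\eta)\,h(\varepsilon x_n,x_n)>0\quad\text{for }x\neq0.\]
Dividing by a lattice in $U$ which is self-dual for $\psi$, we get a principally polarized abelian variety $A(U,\varepsilon)$ of dimension $6\dim_EU$.
\end{nota}

\begin{lem}\label{lem:linear}
The algebra $\End^0(A(U,\varepsilon))$ consists of the $E$-linear endomorphisms of $U$ which commute with $\varepsilon$.
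\end{lem}

\begin{proof}
We need only show that every endomorphism is $E$-linear. The algebra $\End^0$ is a module over $E\otimes_\QQ E$. So each of its elements is a sum of elements which are $\sigma$-semilinear, for the various $\sigma\in\operatorname{Gal}(E/\QQ)$.

Let $f\neq0$ be $\sigma$-semilinear with $\sigma\neq1$. On $U\otimes_\QQ\CC=\bigoplus_{n\in\ZZ/12\ZZ}U_n$ it induces nonzero maps $U_n\to U_{n+d}$ for all $n$, where $d\neq0$ is fixed. The complex structure acts as $i$ on $U_n$ for $n\in\{0,1,2,5\}$, and as $-i$ for $n\in\{6,7,8,11\}$. But every nonzero residue $d$ is an element of the second set minus an element of the first. So $f$ does not commute with the complex structure.
\end{proof}

\begin{nota}
For $n=3,4$ choose $c_n\in F$ which is negative at $\tau_n$ and positive at the other five real places. Take the diagonal Hermitian spaces
\[V=\langle1,1,c_3,c_3\rangle,\qquad W=\langle1,c_4\rangle\]
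over $E$. A decomposition $\varepsilon$ for $V$ amounts to a negative definite plane $V_3^-\subseteq V_3$. A decomposition $\varepsilon'$ for $W$ amounts to a negative line $W_4^-\subseteq W_4$. These range over Hermitian symmetric domains $\mathcal{D}$ and $\mathcal{D}'$. The operator $\varepsilon\otimes\varepsilon'$ is a decomposition for $V\otimes_EW$.

Fix self-dual lattices in the three spaces. Choose torsion-free arithmetic subgroups $\Gamma\subseteq\operatorname{SU}(V)$ and $\Gamma'\subseteq\operatorname{SU}(W)$ so small that $\Gamma$, $\Gamma'$ and $\Gamma\times\Gamma'$ preserve them. Put $S=\Gamma\backslash\mathcal{D}$ and $S'=\Gamma'\backslash\mathcal{D}'$. For $s\in S$ and $u\in S'$, represented by $\varepsilon$ and $\varepsilon'$, put
\[A_s:=A(V,\varepsilon),\qquad B_u:=A(W,\varepsilon'),\qquad C_{s,u}:=A(V\otimes_EW,\varepsilon\otimes\varepsilon').\]
Their dimensions are $24$, $12$ and $48$. Write $D_s:=\End^0(A_s)$ and $L_u:=\End^0(B_u)$.
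\end{nota}

\begin{prop}\label{prop:tensor}
The spaces $S$ and $S'$ are projective varieties, and $A_s$, $B_u$, $C_{s,u}$ define morphisms from $S$, $S'$, $S\times S'$ to $\mathcal{A}_{24}$, $\mathcal{A}_{12}$, $\mathcal{A}_{48}$. Moreover,
\[\End^0(C_{s,u})=D_s\otimes_EL_u.\]
\end{prop}

\begin{proof}
The forms are definite at some place and hence anisotropic. So $S$ and $S'$ are compact~\cite{BHC}, and they are projective by~\cite{BB}.

For each of the three spaces $U$, the $(-i)$-eigenspace of the complex structure on $U\otimes_\QQ\CC$ is the sum, over $0\leq n\leq5$, of $U_n^-$ and its annihilator in $U_{n+6}\cong U_n^*$. It therefore varies holomorphically with the $U_n^-$. For the tensor product the nonzero negative spaces are $V_3^-\otimes W_3$ and $V_4\otimes W_4^-$, and these vary holomorphically with $(s,u)$. Thus the three maps are holomorphic, and by Chow's theorem they are algebraic.

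By Lemma~\ref{lem:linear}, $\End^0(C_{s,u})$ consists of those $f\in\End_E(V)\otimes_E\End_E(W)$ which commute with $\varepsilon\otimes1$ at $\tau_3$ and with $1\otimes\varepsilon'$ at $\tau_4$. Expanding $f$ in an $E$-basis of $\End_E(W)$ shows that the first condition means $f\in D_s\otimes\End_E(W)$. Likewise the second means $f\in\End_E(V)\otimes L_u$. The intersection is $D_s\otimes_EL_u$.
\end{proof}

Let $\Sigma$ be the infinite set of finite primes of $F$ which split in $E$. Suppose that $D_s$ is a quaternion division algebra with centre $E$. It is stable under the adjoint involution of the Hermitian form, which induces complex conjugation on $E$. By Albert's theorem~\cite[Proposition 2.22]{KMRT}, $D_s=D_0\otimes_FE$ for a quaternion algebra $D_0$ over $F$. Hence $D_s$ ramifies exactly at the primes of $E$ above a nonempty finite set $\ram(s)\subseteq\Sigma$.

\begin{lem}\label{lem:quaternion}
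Every nonempty finite $\Sigma_0\subseteq\Sigma$ is $\ram(s)$ for some $s\in S$ with $D_s$ a quaternion division algebra over $E$.
\end{lem}

\begin{proof}
Let $D_0/F$ be the quaternion algebra ramified at the six real places, at $\Sigma_0$, and, if $|\Sigma_0|$ is odd, at the prime above $13$. That prime is not in $\Sigma$. So $D=D_0\otimes_FE$ is a division algebra ramified exactly above $\Sigma_0$. Let $*$ be the tensor product of the canonical involution of $D_0$ and complex conjugation. At each $\tau_n$ we may identify $(D_n,*)$ with $M_2(\CC)$ and the conjugate transpose.

By weak approximation choose $\lambda=\lambda^*\in D$ which is indefinite at $\tau_3$ and positive definite at the other $\tau_n$ with $0\leq n\leq5$. Give $D$ the Hermitian form $h_\lambda(x,y)=\operatorname{trd}(x\lambda y^*)$. On $M_2(\CC)$ this is the sum of two copies of the form $\lambda$, one for each row. So it has the same signatures as $V$.

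The form $h_1$ is the Hermitian extension of twice the norm form of $D_0$, whose determinant is a square. Passing to $h_\lambda$ multiplies the determinant by $\operatorname{Nrd}(\lambda)^2$, and $\operatorname{Nrd}(\lambda)\in F$. So $h_\lambda$ has square determinant, as does $V$. By Landherr's theorem~\cite{Landherr}, Hermitian forms over $E$ are classified by dimension, signatures, and determinant modulo norms. We may thus identify $(D,h_\lambda)$ with $V$.

Let $\ell\subseteq\CC^2$ be a negative line for $\lambda$ at $\tau_3$, and let $V_3^-$ consist of the matrices with rows in $\ell$. Left multiplication by $D$ commutes with the corresponding $\varepsilon$. So $D\subseteq D_s\subseteq\End_E(D)=D\otimes_ED^{\mathrm{op}}$. If $D_s\neq D$, then $D_s$ contains right multiplication by some $b\in D\smallsetminus E$, and $\ell$ is an eigenline of $b$. This happens for only countably many $\ell$, and we choose any other.
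\end{proof}

\begin{lem}\label{lem:quadratic}
Let $\Sigma_1\subseteq\Sigma$ be finite and nonempty, and let $v\in\Sigma\smallsetminus\Sigma_1$. There is $u\in S'$ such that $L_u$ is a quadratic field extension of $E$ in which the primes above $v$ split and the primes above $\Sigma_1$ do not.
\end{lem}

\begin{proof}
For a finite prime $w$, the nonzero values of $x^2+c_4y^2$ over $F_w$ form a subgroup of index at most $2$ in $F_w^\times$. The squares have index at least $4$, so some value is a nonsquare. By weak approximation choose $x,y\in F$ such that $a=x^2+c_4y^2$ is positive at $\tau_4$, a nonzero square at $v$, and a nonsquare at each prime of $\Sigma_1$. Then $E(\sqrt a)$ is a quadratic extension with the required splitting.

The operator $T=\left(\begin{smallmatrix}x&c_4y\\y&-x\end{smallmatrix}\right)$ is self-adjoint on $W$ and satisfies $T^2=a$. On $W_4$ it has two distinct real eigenvalues. Its eigenlines are therefore orthogonal, and one is positive and the other negative. Let $u$ be given by the negative one. Then $L_u$ is a proper subalgebra of $M_2(E)$ containing the quadratic field $E[T]$, so $L_u=E[T]\cong E(\sqrt a)$.
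\end{proof}

Let $\mathfrak{N}$ be the complex field expanded by the relations $\Hom(A,B)\neq0$ on $\mathcal{A}_g\times\mathcal{A}_{g'}$, for $1\leq g,g'\leq48$.

\begin{thm}\label{thm:wild}
Each of $\mathfrak{N}$, $(\CC,+,\cdot,\Isog_{48})$ and $\CC(t)$ interprets the lattice of finite subsets of a countably infinite set.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:definable}, $\Isog_{48}$ is definable in $\CC(t)$. Taking products with powers of a fixed elliptic curve, we define $\Isog_g$ from $\Isog_{48}$ for $g\leq48$. The product maps between the moduli spaces are morphisms, and $\Hom(A,B)\neq0$ exactly when $A$ and $B$ have a common nonzero isogeny factor. So $\mathfrak{N}$ is definable from $\Isog_{48}$, and it suffices to treat $\mathfrak{N}$.

In dimensions up to $48$, two further properties are definable in $\mathfrak{N}$. A variety $A$ is simple if and only if $\Hom(A,B)=0$ for all $B$ of smaller positive dimension. It is \emph{isotypic}, that is, isogenous to a power of a simple variety, if and only if any two simple $B,B'$ receiving nonzero maps from $A$ have $\Hom(B,B')\neq0$. By Proposition~\ref{prop:tensor}, the following relation on $S\times S'$ is then definable:
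\[R(s,u):\quad A_s\text{ and }B_u\text{ are simple, and }C_{s,u}\text{ is isotypic but not simple.}\]

Suppose that $A_s$ and $B_u$ are simple. Then $D_s$ and $L_u$ are division algebras with $E$ in their centres, and their dimensions over $E$ divide $4$ and $2$ respectively. So $L_u$ is a field, and $D_s$ is a field or a quaternion algebra over $E$. The condition on $C_{s,u}$ says that $D_s\otimes_EL_u$ is simple and is not a division algebra. This is impossible if $D_s$ is commutative. Hence $R(s,u)$ holds if and only if $D_s$ is a quaternion division algebra and $L_u$ is a quadratic field extension which splits it. By the Albert--Brauer--Hasse--Noether theorem, $L_u$ splits $D_s$ if and only if no prime of $E$ above $\ram(s)$ splits in $L_u$.

Let $Q=\{s:\exists u\,R(s,u)\}$. By Lemma~\ref{lem:quadratic}, $Q$ is the set of all $s$ with $D_s$ a quaternion division algebra. For $s,s'\in Q$ we have
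\[\ram(s)\subseteq\ram(s')\iff\forall u\,\bigl(R(s',u)\to R(s,u)\bigr).\]
The forward implication follows from the splitting criterion. For the converse, if $v\in\ram(s)\smallsetminus\ram(s')$, apply Lemma~\ref{lem:quadratic} with $\Sigma_1=\ram(s')$.

By Lemma~\ref{lem:quaternion}, the quotient of this definable preorder is the set of all nonempty finite subsets of $\Sigma$, ordered by inclusion. Adjoining a least element finishes the proof.
\end{proof}

\begin{cor}\label{cor:ip}
The theories of $(\CC,+,\cdot,\Isog_{48})$ and of $\CC(t)$ have the strict order property, the tree property of the second kind, and the $n$-independence property for every $n\geq1$.
\end{cor}

\begin{proof}
These properties pass from an interpreted structure to the ambient one, so we check them in the lattice. Inclusion has infinite chains. For any $m$ and $n$, identify $m^n$ atoms with $\{1,\dots,m\}^n$, and let $b_{i,l}$ be the set of those whose $i$th coordinate is $l$. By compactness, the formula ``$x$ is an atom below $y$'' and the arrays $(b_{i,l})$ give the tree property of the second kind. The formula $x\cap y_1\cap\dots\cap y_n\neq\varnothing$ picks out an arbitrary set of tuples $(b_{1,l_1},\dots,b_{n,l_n})$ for a suitable $x$. This is the $n$-independence property.
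\end{proof}

For a family of curves $X\to T$ and a family of abelian varieties $A\to Z$, Question 5.7 of~\cite{Sc} concerns the structure induced by the complex field on
\[H_r:=\{(p,z)\in(T\times Z)(\CC):\rho(J_{X_p},A_z)=r\}.\]

\begin{cor}
There are families for which the induced structure on $H_0$ is unstable, and indeed has all the properties in Corollary~\ref{cor:ip}.
\end{cor}

\begin{proof}
Let $A\to Z$ be the universal family over a connected moduli space of principally polarized abelian varieties of dimension $48$ with level $3$ structure. Let $X\to T$ be the family of linear curves in its fibres. By Lemma~\ref{lem:curve}, $\Hom(A_{z'},A_z)=0$ if and only if $(p,z)\in H_0$ for some $p$ lying over $z'$. For $B,B'$ of dimension at most $48$, we have $\Hom(B,B')=0$ if and only if the same holds after raising both dimensions to $48$ with powers of two suitable elliptic curves. So $\mathfrak{N}$ is definable in $(\CC,+,\cdot,H_0)$.

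Fix $p$, and let $z$ run over a curve parametrizing $48$th powers of elliptic curves with varying $j$-invariant. All but countably many of the points $(p,z)$ lie in $H_0$. So some coordinate function $x$ takes all but countably many complex values on $H_0$, and $(q,q')\mapsto x(q)+x(q')$ maps $H_0^2$ onto $\CC$. Through this map the induced structure interprets $(\CC,+,\cdot,H_0)$.
\end{proof}

\section{Questions on the isogeny structures}\label{sec:questions}

Our only use of (ZP) in proving stability was in (T4), which serves to make $\Qb$ strong. A failure of (ZP) would give further infinite definable sets, but we see no reason for these to be unstable.

\begin{question}
Can the stability of $\fCMI$ be proved without \textup{(ZP)}?
\end{question}

The dimension $48$ comes from the field $E$, which was chosen to make Lemma~\ref{lem:linear} easy. It is unlikely to be optimal.

\begin{question}
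What is the least $g$ for which $(\CC,+,\cdot,\Isog_g)$ is unstable?
\end{question}

The lattice of finite subsets has a decidable theory, so Theorem~\ref{thm:wild} does not show that $\CC(t)$ is undecidable. A single definable family containing all finite binary relations on $\Sigma$ would suffice for that, but we have not found one.

\begin{question}
Is $(\CC,+,\cdot,\Isog_g)$ undecidable for some $g$?
\end{question}

By Theorem~\ref{thm:tame}, a positive answer with $g=1$ would refute (EZP).

\end{document}
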